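\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Zpl}{\Z_{(p)}}
\newcommand{\MUp}{MU_{(p)}}
\newcommand{\thetab}{\bar{\theta}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Binomial Polynomials and Central Operations]
{Binomial Polynomials and Central Operations in Cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'alvez and Whitehouse showed that the central stable degree zero
operations in $\MUp$ and $BP$ are certain infinite sums of Adams
operations, and that the centre of $MU^0(MU)$ is isomorphic to
$ku^0(ku)$. We give one short proof of all these results. It rests on
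the formula for an alternating sum of binomial coefficients.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of G\'alvez and
Whitehouse~\cite{gw}. Their theorem identifies the centre of the ring of
stable degree zero operations in $MU$, $\MUp$ or $BP$ with a ring of
connective $K$-theory operations. In the $p$-local cases the centre is
the Adams subalgebra, made up of the infinite sums of Adams operations
found for $K$-theory in~\cite{ccw2}.

The difficulty is to show that a central operation satisfies all the
congruences which hold in $K$-theory. The proof in~\cite{gw} recursively
constructs elements of $BP_*(BP)$ giving congruences of prescribed length
and modulus. It then compares two systems of congruences by induction,
and passes from $BP$ to $\MUp$ and finally to $MU$.

Strong and Whitehouse~\cite{sw} later proved the analogue for additive
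unstable operations, which was extended to $BP\langle n\rangle$
in~\cite{gw2}. The unstable congruences correspond to the binomial
polynomials $\binom{w}{n}$, and in~\cite{sw} they are obtained directly
from the map $MU\to KU$. We adopt this strategy. Stable operations
satisfy further congruences, and the step we add is Lemma~\ref{key}, which
shows that these all come from products of the polynomials
$\frac{1}{w}\binom{w}{n}$. Its proof uses a single identity, and it
replaces both the recursive construction and the inductive comparison.
The three theories are treated together, and the argument for $MU$ is
integral.

We first recall the results on $K$-theory which are also the starting
point of~\cite{gw}. Apart from these, we use only standard facts about
cobordism and the Artin--Hasse series; no result of~\cite{gw},
\cite{gw2} or~\cite{sw} is assumed. Section~\ref{secdiag} shows that the
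central operations are the diagonal ones, Section~\ref{seccong} determines
the diagonal operations, and the theorems follow in the last section.

\section{Operations in Connective $K$-theory}

Throughout, $E$, $e$, $\Lambda$ and $d$ are given by one column of the
following table, where $p$ is a prime and $g$ is the connective Adams
summand.
$$
\begin{array}{c|cccc}
E       & MU & \MUp     & BP\ (p=2) & BP\ (p\text{ odd})\\ \hline
e       & ku & ku_{(p)} & ku_{(2)}  & g\\
\Lambda & \Z & \Zpl     & \Z_{(2)}  & \Zpl\\
d       & 1  & 1        & 1         & p-1
\end{array}
$$
The coefficient groups $E_j$ and $e_j$ are free $\Lambda$-modules of finite
rank. They are non-zero exactly when $j$ is a non-negative multiple of
$2d$, and then $e_j$ has rank one.

\begin{definition}
An operation in $E^0(E)$ or $e^0(e)$ is \emph{diagonal} if, for each
$i\geq 0$, it acts on the coefficient group in degree $2i$ as a scalar
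$\lambda_i\in\Q$. We take $\lambda_i=0$ when $d\nmid i$. The \emph{symbol}
of the operation is the $\Q$-linear map $\lambda:\Q[w]\to\Q$ with
$\lambda(w^i)=\lambda_i$.
\end{definition}

\begin{definition}
Let
$$
S=\{f\in\Q[w]\mid f(k)\in\Lambda[1/k]\text{ for all integers }k\neq 0\}.
$$
A $\Q$-linear map $\lambda:\Q[w]\to\Q$ is \emph{admissible} if
$\lambda(w^i)=0$ whenever $d\nmid i$ and
$\lambda(S\cap\Q[w^d])\subseteq\Lambda$.
\end{definition}

For example, $(w^2-1)/24$ lies in $S$. For $e=ku$ this gives the congruence
$\lambda_2\equiv\lambda_0 \bmod 24$.

\begin{theorem}[\cite{johnson,ccw}, {\cite[Sections 2, 4 and 8]{ccw2}}]
\label{Kdual}
Taking symbols is a bijection from $e^0(e)$ to the set of admissible maps.
\qed
\end{theorem}

This is usually phrased as a duality; see also~\cite[Section 5]{hw}. For
$e=ku$ or $ku_{(p)}$, the ring $e^0(e)$ is the $\Lambda$-linear dual of
$KU_0(e)=S$, and pairing with $w^i$ gives the action on $e_{2i}$. For
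$e=g$, the place of $S$ is taken by the ring of rational polynomials
$f(w^{p-1})$ with $f(1+p\Zpl)\subseteq\Zpl$. This ring is
$S\cap\Q[w^{p-1}]$, because the integers $k^{p-1}$ with $p\nmid k$ are
$p$-adically dense in $1+p\Zpl$.

For the rest of this section let $\Lambda=\Zpl$. For each
$k\in\Zpl^\times$, both $e$ and $E$ have a stable Adams operation $\Psi^k$,
which acts as $k^i$ in degree $2i$. For cobordism these operations go back
to~\cite{novikov,araki}.

\begin{definition}
Put $P_n(X;t)=\prod_{i=0}^{n-1}(X-t^i)$. For $p$ odd, fix an integer $q$
which is primitive modulo $p^2$ and let $\xi_n=P_n(\Psi^q;q^d)$. For $p=2$,
let
\begin{align*}
\xi_{2m+1}&=(\Psi^{-1}-1)\prod_{i=0}^{m-1}(\Psi^3-3^{2i+1}),\\
\xi_{2m}&=P_m(\Psi^3;9)+\sum_{i=1}^{m}
   \frac{P_i(3;9)P_i(9^m;9)}{2P_i(9^i;9)}\,\xi_{2m-2i+1}.
\end{align*}
These formulas define operations $\xi_n^e\in e^0(e)$ and
$\xi_n^E\in E^0(E)$.
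\end{definition}

In~\cite{gw} these are called $\varphi_n$, $\hat\varphi_n$ or $\zeta_n$,
according to the case. We need only that they are polynomials in Adams
operations over $\Zpl$, and the following result.

\begin{theorem}[{\cite[Theorems 2.2, 4.4 and 8.2]{ccw2}}]\label{Ksums}
The operation $\xi_n^e$ acts as zero on $e_{2i}$ for $i<n$, and
$$
(a_n)_{n\geq 0}\mapsto\sum_{n\geq 0}a_n\xi_n^e
$$
is a bijection from $\prod_{n\geq 0}\Zpl$ to $e^0(e)$. The sum acts termwise
on each coefficient group.\qed
\end{theorem}

\section{Diagonal Operations}
\label{secdiag}

We collect the standard facts that we need about cobordism. Quillen's
splitting is used to regard $BP_*$ as a subring of $\pi_*(\MUp)$; it
contains the classes $[\CP^{p^i-1}]$. As usual, $\eta_R$ denotes the right
unit.

\begin{proposition}[{\cite[Part II]{adams}}, \cite{boardman}]\label{facts}
\leavevmode
\begin{enumerate}
\item[(a)] The left $E_*$-module $E_*(E)$ has a homogeneous basis with
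finitely many elements below any given degree. The map
$a\otimes a'\mapsto a\,\eta_R(a')$ is a ring isomorphism
$E_*\otimes E_*\otimes\Q\cong E_*(E)\otimes\Q$.

\item[(b)] The Kronecker pairing gives a bijection $\theta\mapsto\thetab$
from $E^0(E)$ to the degree preserving left $E_*$-linear maps
$E_*(E)\to E_*$. The action on coefficients is $\theta_*=\thetab\eta_R$.
The filtration topology corresponds to pointwise convergence, with $E_*$
discrete.

\item[(c)] The formal group law of $E$ has logarithm
$$
\log_E(x)=\sum_{i\geq 0}m_ix^{i+1}=\sum_n\frac{[\CP^{n-1}]}{n}\,x^n,
$$
where $n$ runs over all positive integers for $MU$ and $\MUp$, and over
$1,p,p^2,\dots$ for $BP$.

\item[(d)] As a left $E_*$-algebra, $E_*(E)$ is generated by the
coefficients of a series $b(x)=x+b_1x^2+\cdots$ which satisfies
$\sum_{i\geq 0}\eta_R(m_i)\,b(x)^{i+1}=\log_E(x)$.\qed
\end{enumerate}
\end{proposition}

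For $BP$, the series in (d) is the image of the one for $\MUp$ under the
split surjection induced by Quillen's map $\MUp\to BP$.

By (a) and (b), an operation is determined by its action on coefficients,
since $\thetab(a\,\eta_R(a'))=a\,\theta_*(a')$ and there is no torsion. The
next statement is from~\cite{gw}. We prove it by producing enough
matrices, an idea used in~\cite{gw2}.

\begin{proposition}\label{diag}
An operation in $E^0(E)$ is central if and only if it is diagonal.
\end{proposition}

\begin{proof}
A diagonal operation commutes with every operation on coefficients, so it
is central.

For the converse, let $T$ be any endomorphism of the vector space
$E_{2i}\otimes\Q$, extended by zero to the other degrees. Define
$\bar T:E_*(E)\to E_*\otimes\Q$ by $\bar T(a\,\eta_R(a'))=a\,T(a')$. Choose
an integer $N\geq 1$ such that $N\bar T$ sends the finitely many basis
elements of degree at most $2i$ into $E_*$. Let $\phi$ be the operation
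such that $\bar\phi$ agrees with $N\bar T$ on these basis elements and
vanishes on the others. Then $\bar\phi=N\bar T$ on $E_{2i}(E)$, so $\phi$
acts on $E_{2i}$ as $NT$. Hence the action of a central operation commutes
with every such $T$, and must be scalar in each degree.
\end{proof}

\section{Binomial Polynomials and Congruences}
\label{seccong}

In this section we prove that the symbols of the diagonal operations in
$E^0(E)$ are exactly the admissible maps. For $n\geq 1$, let
$$
\beta_n=\frac{1}{w}\binom{w}{n}=\frac{1}{n}\binom{w-1}{n-1}\in\Q[w].
$$
The first paragraph of the next proof is the familiar argument behind the
description of $KU_0(KU)$ in~\cite{ahs}, where $w$ is inverted. The second
shows that there is no need to invert $w$.

\begin{lemma}\label{key}
Let $R$ be a subring of $\Q[w]$ which contains $\Lambda[w]$ and all the
$\beta_n$. Then $S\subseteq R$.
\end{lemma}

\begin{proof}
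Let $f\in S$ and choose $n\geq 1$ with $nf\in\Z[w]$. Let $k$ be an integer
and $\ell$ a prime not invertible in $\Lambda$. Then
$k^nf(k)\in\Z_{(\ell)}$. This holds by the definition of $S$ if
$\ell\nmid k$, and because $k^n/n\in\Z_{(\ell)}$ if $\ell\mid k$. Thus
$w^nf$ maps $\Z$ into $\Lambda$. By Newton's interpolation formula it is a
$\Lambda$-linear combination of $1$ and the polynomials
$\binom{w}{j}=w\beta_j$. So $w^nf\in R$.

Pascal's rule gives
$\sum_{j=0}^{n-1}(-1)^j\binom{w}{j}=(-1)^{n-1}\binom{w-1}{n-1}$, that is,
$$
1=nr+ws,\quad\text{where}\quad r=(-1)^{n-1}\beta_n,\quad
s=\sum_{j=1}^{n-1}(-1)^{j-1}\beta_j.
$$
Hence, for $i\geq 0$,
$$
w^if=rw^i\cdot nf+s\cdot w^{i+1}f.
$$
As $r$, $s$, $w$ and $nf$ lie in $R$, we see that $w^{i+1}f\in R$ implies
$w^if\in R$. Starting from $w^nf$, we conclude that $f\in R$.
\end{proof}

Using Proposition~\ref{facts}(a), define a ring map
$$
\rho:E_*(E)\to(E_*\otimes\Q)[w^d],\qquad
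\rho(a\,\eta_R(a'))=aa'w^i\quad\text{for }a'\in E_{2i}.
$$
Let $\lambda:\Q[w]\to\Q$ be a linear map with $\lambda(w^i)=0$ for
$d\nmid i$, and extend it $E_*$-linearly to $(E_*\otimes\Q)[w]$. By
Proposition~\ref{facts}(b), an operation $\theta$ is diagonal with symbol
$\lambda$ if and only if
\begin{equation}\label{symbol}
\thetab=\lambda\rho.
\end{equation}
Let $c(x)$ be the series obtained by applying $\rho$ to the coefficients
of $b(x)$. We have $\rho\eta_R(m_i)=m_iw^i$, so applying $\rho$ to the
relation in Proposition~\ref{facts}(d) and multiplying by $w$ gives
\begin{equation}\label{log}
\log_E\bigl(w\,c(x)\bigr)=w\log_E(x).
\end{equation}
Both of the following propositions come from this equation.

\begin{proposition}\label{sufficient}
Every admissible map $\lambda$ is the symbol of a diagonal operation in
$E^0(E)$.
\end{proposition}

\begin{proof}
Let $k$ be a non-zero integer. By~\eqref{log}, setting $w=k$ turns
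$w\,c(x)$ into the $k$-series of the formal group law, which has
coefficients in $E_*$. So $\rho(y)|_{w=k}\in E_*[1/k]$ when $y$ is one of
the generators $b_i$, and hence for every $y\in E_*(E)$.

Write $\rho(y)=\sum_j u_jf_j(w)$, where the $u_j$ belong to a
$\Lambda$-basis of $E_*$ and $f_j\in\Q[w^d]$. We have just shown that each
$f_j$ lies in $S$. Therefore $\lambda\rho(y)=\sum_j u_j\lambda(f_j)$ lies in
$E_*$. The map $\lambda\rho$ is left $E_*$-linear and preserves degrees,
so~\eqref{symbol} defines the required operation.
\end{proof}

\begin{proposition}\label{necessary}
The symbol $\lambda$ of any diagonal operation $\theta\in E^0(E)$ is
admissible.
\end{proposition}

\begin{proof}
Let $\tau:E_*\to\Lambda$ be the Todd genus, a $\Lambda$-algebra map which
takes the value $1$ on complex projective spaces. We extend it rationally
and apply it to the coefficients of polynomials and series. Then
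$R_0=\tau\rho(E_*(E))$ is a $\Lambda$-subalgebra of $\Q[w^d]$,
and~\eqref{symbol} gives
$$
\lambda(R_0)=\tau\thetab(E_*(E))\subseteq\Lambda.
$$
Since $w^d=\tau\rho\eta_R[\CP^d]$ lies in $R_0$, the sum
$$
R=R_0+wR_0+\dots+w^{d-1}R_0
$$
is a ring containing $\Lambda[w]$. The symbol vanishes on all summands but
the first, so $\lambda(R)\subseteq\Lambda$. By Lemma~\ref{key}, it remains
to show that $R$ contains the $\beta_n$.

Define $h(x)$ by $1+h(x)=\exp(\tau\log_E(x))$. For $MU$ and $\MUp$ this
exponential is $1/(1-x)$. For $BP$ it is the Artin--Hasse series
$\exp\bigl(\sum_{i\geq 0}x^{p^i}/p^i\bigr)$, whose coefficients lie in
$\Zpl$~\cite[IV.2]{koblitz}. In each case $h(x)\in x+x^2\Lambda[[x]]$, so
$h$ has a composition inverse $h^{-1}$ over $\Lambda$.

Applying $\tau$ to~\eqref{log} and exponentiating, we obtain
$$
(1+h(x))^w=1+h\bigl(w\,\tau c(x)\bigr).
$$
The right-hand side lies in $1+wR[[x]]$, because $\tau c(x)\in xR_0[[x]]$.
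Substituting $x=h^{-1}(t)$ shows that $(1+t)^w\in 1+wR[[t]]$. Thus
$\binom{w}{n}\in wR$ for all $n\geq 1$, which says that $\beta_n\in R$.
\end{proof}

\section{The Centre and the Adams Subalgebra}

We can now deduce the results of~\cite[Section 8]{gw}. We write $Z(-)$ for
the centre of a ring.

\begin{theorem}\label{centre}
There is a unique isomorphism of $\Lambda$-algebras
$\iota:e^0(e)\to Z(E^0(E))$ which preserves symbols. Thus
\begin{align*}
Z\bigl(MU^0(MU)\bigr)&\cong ku^0(ku),\\
Z\bigl(\MUp^0(\MUp)\bigr)&\cong ku_{(p)}^0(ku_{(p)})
   &&\text{for all primes $p$},\\
Z\bigl(BP^0(BP)\bigr)&\cong g^0(g)&&\text{for $p$ odd},\\
Z\bigl(BP^0(BP)\bigr)&\cong ku_{(2)}^0(ku_{(2)})&&\text{for $p=2$}.
\end{align*}
\end{theorem}

\begin{proof}
By Proposition~\ref{diag} the centre consists of the diagonal operations,
and these are determined by their symbols. Propositions~\ref{sufficient}
and~\ref{necessary} therefore identify the centre with the set of
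admissible maps. Theorem~\ref{Kdual} does the same for $e^0(e)$. On both
sides, linear combinations and composites of operations are computed
termwise on the sequences $(\lambda_i)$, so the resulting bijection is an
algebra map.
\end{proof}

Finally, we express the $p$-local central operations in terms of Adams
operations.

\begin{theorem}
Let $p$ be any prime and let $E=\MUp$ or $BP$. Every series
$\sum_{n\geq 0}a_n\xi_n^E$ with $a_n\in\Zpl$ converges in $E^0(E)$, and its
sum determines the $a_n$. The set of these sums, the Adams subalgebra, is
the centre:
$$
Z\bigl(E^0(E)\bigr)=
\Bigl\{\,\sum_{n\geq 0}a_n\xi_n^E\Bigm| a_n\in\Zpl\Bigr\}.
$$
\end{theorem}

\begin{proof}
Since $\iota$ preserves symbols, it takes each Adams operation of $e$ to
the corresponding one of $E$. Hence $\iota(\xi_n^e)=\xi_n^E$. Let
$\phi=\sum_{n\geq 0}a_n\xi_n^e$ and put
$$
\theta_N=\iota(\phi)-\sum_{n<N}a_n\xi_n^E.
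$$
By Theorem~\ref{Ksums}, the symbol of $\theta_N$ vanishes on $w^i$ for
$i<N$. So, for $y\in E_*(E)$, equation~\eqref{symbol} gives
$\thetab_N(y)=0$ once $N$ exceeds the degree of $\rho(y)$ in $w$. Thus
$\sum_{n\geq 0}a_n\xi_n^E$ converges to $\iota(\phi)$. The remaining claims
follow from Theorems~\ref{Ksums} and~\ref{centre}.
\end{proof}

\end{document}
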